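\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}

\title{A $g$-theorem for flat toric morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a projective toric morphism, the relative hard Lefschetz theorem shows that the multiplicities in the decomposition theorem are unimodal. We prove that for flat morphisms of simplicial toric varieties properness is enough, in all dimensions of base and fiber. In fact it suffices that no divisor be mapped to codimension three or more. In the flat case we determine exactly which sequences of multiplicities occur. As a consequence we obtain the Lefschetz inequalities for a class of complete varieties which need be neither projective nor toric.
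\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be simplicial complex toric varieties. Let $f\colon X\to Y$ be a \emph{toric fibration}, that is, a proper toric morphism whose map of lattices is surjective, and put $e=\dim X-\dim Y$. By \cite{dCMM} there is a decomposition
\begin{equation}\label{e:dec}
Rf_*\QQ_X\cong\bigoplus_\tau\bigoplus_j\QQ_{V(\tau)}[-2j]^{\oplus\ell_{\tau,j}},
\end{equation}
where $\tau$ runs over the cones of $Y$ and $V(\tau)$ is the corresponding orbit closure. With $d=e+\dim\tau$, one has $\ell_{\tau,j}=\ell_{\tau,d-j}$. When $f$ is projective, the relative hard Lefschetz theorem gives
\begin{equation}\label{e:uni}
\ell_{\tau,0}\le\ell_{\tau,1}\le\dots\le\ell_{\tau,\lfloor d/2\rfloor}.
\end{equation}
The numbers $\ell_{\tau,j}$ depend only on the combinatorics of the fans. The problem is whether \eqref{e:uni} survives when there is no relatively ample class.

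\subsection{Earlier work}

Two extreme cases have a long history. If $Y$ is a point, the multiplicities form the $h$-vector of a complete fan. The $h$-vectors of projective fans were characterized by Billera and Lee \cite{BL} and Stanley \cite{St80}. That the same conditions hold for all complete fans, and for simplicial spheres, was the $g$-conjecture. It was proved by Adiprasito \cite{Ad} and by Papadakis and Petrotou \cite{PP}. The second proof rests on the anisotropy of a generic Artinian reduction of the face ring in characteristic two; see also \cite{APP,KX,AH}.

If $f$ is birational, the multiplicities are the local $h$-vectors of Stanley \cite{St92}. He conjectured their unimodality for all quasi-geometric subdivisions of a simplex. Athanasiadis \cite{Ath} found a counterexample in that generality and asked whether unimodality holds for vertex-induced subdivisions, a class which includes those coming from fans. Relative versions appear in \cite{AthC,KS,LPS}.

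The closest work to ours is that of Larson and Stapledon \cite{LS}. They brought the method of anisotropy to local face modules and proved partial Lefschetz theorems for vertex-induced subdivisions. They also showed that the full Lefschetz property can fail in positive characteristic. The proof of the $g$-conjecture therefore does not extend to all toric morphisms.

\subsection{Results}

Flat morphisms, such as semistable degenerations in several parameters, are the direct relative analogue of complete toric varieties. We consider three questions.
\begin{enumerate}
\item Does \eqref{e:uni} hold for every flat toric fibration?
\item Which sequences are the multiplicities of a flat toric fibration?
\item If such a fibration is spread over an arbitrary smooth projective base, do the Hodge numbers of the total space satisfy the Lefschetz inequalities?
\end{enumerate}

Call $f$ \emph{nearly flat} if the image of every torus-invariant prime divisor has codimension at most two. For a flat morphism these images have codimension at most one. Our main result answers the first question.

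\begin{theo}[Corollary~\ref{c:uni}]\label{t:A}
The inequalities \eqref{e:uni} hold for every cone $\tau$ and every nearly flat toric fibration of simplicial toric varieties.
\end{theo}

Recall that an \emph{$M$-sequence} is the Hilbert function of a standard graded algebra over a field. Write $\ell_\tau(x)=\sum_j\ell_{\tau,j}x^j$. For $\tau=0$ the second question is answered by the $g$-theorem. The next result covers all other cones.

\begin{theo}[Theorem~\ref{t:char}]\label{t:B}
Let $c\ge1$ and $e\ge0$, and put $r=e-c$. A nonzero integer polynomial equals $\ell_\tau(x)$, for some $c$-dimensional cone $\tau$ and some flat toric fibration of simplicial toric varieties of relative dimension $e$, if and only if $r\ge0$ and it has the form
\[
x^c(p_0+p_1x+\dots+p_rx^r),
\]
where $p_0\ge1$, $p_j=p_{r-j}$, and
\[
(1,\ p_1-p_0,\ \dots,\ p_{\lfloor r/2\rfloor}-p_{\lfloor r/2\rfloor-1})
\]
is an $M$-sequence. Each such polynomial is realized by a projective morphism.
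\end{theo}

Both theorems are proved for a class of simplicial complexes, the \emph{relative spheres} of \S\ref{s:rel}, which need not come from fans. We realize the multiplicities as the Hilbert function of the image of a compactly supported module in an ordinary one. This image has a perfect pairing, and we prove that the pairing is anisotropic. The parameters cannot be fully generic, since each coordinate of the base must vanish on a prescribed subcomplex. The point is that anisotropy needs only a way of assigning the parameters to the vertices of an interior face, with at most two at each vertex. Near flatness provides such an assignment whatever the dimension of the base.

We do not settle \eqref{e:uni} for arbitrary toric fibrations. In particular, the question of Stanley and Athanasiadis for birational morphisms is not answered here. Remark~\ref{r:sharp} shows that our Lefschetz theorem becomes false once divisors may be mapped to codimension three.

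\subsection{Applications}

Let $Y$ be any smooth projective variety with a simple normal crossing divisor $D_1+\dots+D_k$. A toric fibration $Z\to\Af^k$ gives rise to a complete variety $X\to Y$ with toric general fiber, which degenerates along the $D_i$ as $Z$ does along the coordinate hyperplanes. In Theorem~\ref{t:hodge} we show that if $Z\to\Af^k$ is nearly flat, then
\[
h^{p,q}(X)\le h^{p+1,q+1}(X)\qquad\text{for }p+q<\dim X.
\]
This answers the third question.

\section{Relative spheres}\label{s:rel}

All simplicial complexes are finite, and their homology is taken over $\FF_2$. A complex $\Delta$ of dimension $n-1$ is a \emph{homology sphere} if the link of each face $F$, including $\emptyset$, has the homology of $S^{n-1-|F|}$. It is a \emph{homology ball} with boundary $\partial\Delta$ if $\partial\Delta$ is a subcomplex which is a homology $(n-2)$-sphere, the links in $\Delta$ of the faces of $\partial\Delta$ are acyclic, and the link of every other face $F$ has the homology of $S^{n-1-|F|}$. We put
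\[
h(\Delta;x)=\sum_{F\in\Delta}x^{|F|}(1-x)^{n-|F|}.
\]

Let $W$ be a finite set, and let $\Gamma$ be a complex in which each vertex $v$ is given a \emph{carrier} $\sigma(v)\subseteq W$. For a face $F$ and a subset $U\subseteq W$ write
\[
\sigma(F)=\bigcup_{v\in F}\sigma(v),\qquad
\Gamma_U=\{F\in\Gamma:\sigma(F)\subseteq U\}.
\]

\begin{defi}
We call $\Gamma$ a \emph{relative sphere over $W$} of fiber dimension $e$ if
\begin{enumerate}
\item $\Gamma_\emptyset$ is a homology $(e-1)$-sphere;
\item for $U\ne\emptyset$, the complex $\Gamma_U$ is a homology ball of dimension $e+|U|-1$ with boundary $\bigcup_{T\subsetneq U}\Gamma_T$.
\end{enumerate}
It is \emph{flat} if $|\sigma(v)|\le1$ for all $v$, and \emph{nearly flat} if $|\sigma(v)|\le2$ for all $v$. A face $F$ is \emph{interior} if $\sigma(F)=W$. The \emph{local $h$-polynomial} of $\Gamma$ is
\[
\ell(\Gamma;x)=\sum_j\ell_j(\Gamma)x^j=\sum_{U\subseteq W}(-1)^{|W\setminus U|}h(\Gamma_U;x).
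\]
\end{defi}

Throughout we write $c=|W|$ and $d=e+c$. Each $\Gamma_U$ is a relative sphere over $U$, and M\"obius inversion gives
\begin{equation}\label{e:mob}
h(\Gamma_U;x)=\sum_{T\subseteq U}\ell(\Gamma_T;x).
\end{equation}
For $c=0$ we recover homology spheres and their $h$-polynomials. For $e=0$ we recover vertex-induced homology subdivisions of a simplex and Stanley's local $h$-polynomials.

We will use the usual reciprocity for homology balls and spheres \cite[Chapter~II]{StB}, which here reads
\begin{equation}\label{e:rec}
h(\Gamma_U;x)=\sum_{\sigma(F)=U}(x-1)^{e+|U|-|F|}.
\end{equation}

\subsection{The toric example}\label{ss:toric}

Let $f\colon X\to Y$ be as in the introduction, and let $\pi$ be the corresponding linear map of real vector spaces. Fix a cone $\tau$ of $Y$ and let $W$ be its set of rays. Since $f$ is proper, the cones of $X$ which map into $\tau$ form a fan with support
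\[
\pi^{-1}(\tau)\cong\RR^e\times\RR_{\ge0}^W.
\]
Let $\Gamma^\tau$ be the simplicial complex of this fan. For a ray $v$, let $\sigma(v)\subseteq W$ be the set of coordinates which are nonzero on $\pi(v)$.

The complex $\Gamma^\tau_U$ triangulates the intersection of the unit sphere with $\RR^e\times\RR^U_{\ge0}$. Hence $\Gamma^\tau$ is a relative sphere over $W$. The divisor of the ray $v$ has image of codimension $|\sigma(v)|$. So $\Gamma^\tau$ is flat if $f$ is flat, and nearly flat if $f$ is nearly flat.

Conversely, suppose that $Y=\Af^c$ and that all carriers have at most one element. Then each cone of $X$ maps onto a cone of $Y$, so $f$ is equidimensional. As $X$ is Cohen--Macaulay and $Y$ is smooth, $f$ is flat.

\begin{prop}[cf.\ \cite{dCMM,KS}]\label{p:toric}
We have $\ell_\tau(x)=\ell(\Gamma^\tau;x)$.
\end{prop}

\begin{proof}
The orbits of $X$ over the orbit $O_\tau$ are indexed by the interior faces $F$ of $\Gamma^\tau$. Since the map of lattices is surjective, $O_F\to O_\tau$ is a trivial bundle whose fiber is a torus of dimension $d-|F|$. The cohomology of a fiber of a proper toric morphism is pure of Hodge--Tate type \cite{dCMM}. Hence for $y\in O_\tau$,
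\[
\sum_j\dim H^{2j}(f^{-1}(y))\,x^j=\sum_{\sigma(F)=W}(x-1)^{d-|F|}=h(\Gamma^\tau;x).
\]
Taking stalks in \eqref{e:dec}, the left side is the sum of $\ell_{\tau'}(x)$ over the faces $\tau'$ of $\tau$. The claim follows from \eqref{e:mob} by induction on $\dim\tau$.
\end{proof}

\section{The local module}\label{s:mod}

In this section $\Gamma$ is an arbitrary relative sphere. We construct a module with Hilbert series $\ell(\Gamma;x)$, together with a perfect pairing on it. For subdivisions of a simplex and their links this is the local face module of \cite{St92,AthC,LPS,LS}. We include proofs because our setting is slightly different.

\subsection{Parameters}

Let $W_0$ be a set with $e$ elements and put $R=W\sqcup W_0$, so that $|R|=d$. For $i\in R$ and a vertex $v$, call the pair $(i,v)$ \emph{allowed} if $i\in W_0$ or $i\in\sigma(v)$. Let $K$ be the field of rational functions over $\FF_2$ in the variables $a_{iv}$, one for each allowed pair, and $b_v$, one for each vertex. Put $a_{iv}=0$ if $(i,v)$ is not allowed, and define
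\[
\theta_i=\sum_va_{iv}x_v\quad(i\in R),\qquad\omega=\sum_vb_vx_v.
\]
Let $A_U=K[\Gamma_U]$ be the face ring. If $i\in W\setminus U$, then $\theta_i$ involves no vertex of $\Gamma_U$, so it is zero in $A_U$.

\begin{lemma}\label{l:lsop}
For every face $F$, the columns $(a_{iv})_{i\in R}$ with $v\in F$ are linearly independent. The forms $\theta_i$ with $i\in U\sqcup W_0$ are a linear system of parameters for $A_U$.
\end{lemma}

\begin{proof}
Any $G\subseteq F$ is a face of $\Gamma_{\sigma(G)}$, so $|G|\le e+|\sigma(G)|$. By Hall's marriage theorem there is an injection $F\to R$ consisting of allowed pairs. It contributes a monomial to a maximal minor of these columns, and no other term of that minor can cancel it. This proves the first statement. The second follows from the Kind--Kleinschmidt criterion \cite[Lemma~III.2.4]{StB}.
\end{proof}

By Reisner's theorem $A_U$ is Cohen--Macaulay. It is therefore a finitely generated free module over $P_U=K[t_i:i\in U\sqcup W_0]$, where $t_i$ acts as $\theta_i$. The quotient $H_U=A_U/(\theta)$ has Hilbert series $h(\Gamma_U;x)$.

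\begin{defi}
The carrier of a nonzero monomial of $A_U$ is the carrier of its support. Let $I_U\subseteq A_U$ be the ideal spanned by the monomials with carrier exactly $U$. The \emph{local module} $L_U$ is the image of $I_U$ in $H_U$.
\end{defi}

\subsection{Hilbert series}

The following argument is a version of the decomposition theorem for sheaves on fans \cite{BBFK}.

\begin{prop}\label{p:hilb}
The Hilbert series of $L_U$ is $\ell(\Gamma_U;x)$.
\end{prop}

\begin{proof}
Sorting monomials by carrier gives a decomposition $A_U=\bigoplus_{S\subseteq U}I_S$ of vector spaces. For each $T$ choose a graded subspace $\widetilde L_T\subseteq I_T$ which maps isomorphically onto $L_T$. Consider the map of $P_U$-modules
\[
\Phi_U\colon B_U=\bigoplus_{T\subseteq U}P_U\otimes\widetilde L_T\longrightarrow A_U,
\qquad t^\alpha\otimes u\longmapsto\theta^\alpha u.
\]
By \eqref{e:mob} it suffices to show that every $\Phi_U$ is an isomorphism.

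For $S\subseteq U$, let $J_S\subseteq B_U$ be spanned by the elements $t^\alpha\otimes u$ with
\[
u\in\widetilde L_T,\qquad T\cup(W\cap\operatorname{supp}\alpha)=S.
\]
This space does not depend on $U\supseteq S$, and $B_U=\bigoplus_{S\subseteq U}J_S$. For $i\in W$, each variable occurring in $\theta_i$ has $i$ in its carrier. Hence $\Phi_U$ maps $J_S$ into $\bigoplus_{S\subseteq S'\subseteq U}I_{S'}$. Thus $\Phi_U$ is block triangular. Its diagonal blocks $\Phi_S|_{J_S}\colon J_S\to I_S$ do not depend on $U$.

We show by induction on $|U|$ that $\Phi_U$ and the block $J_U\to I_U$ are isomorphisms. The blocks with $S\subsetneq U$ are isomorphisms by the inductive hypothesis. So $\Phi_U$ induces an isomorphism of $P_U$-modules
\[
B_U/J_U\cong A_U/I_U.
\]
Reducing modulo the $t_i$ gives $\bigoplus_{T\subsetneq U}\widetilde L_T\cong H_U/L_U$. Since also $\widetilde L_U\cong L_U$, the map $\Phi_U$ is an isomorphism modulo the $t_i$. Its source and target are finitely generated graded free modules, so it is an isomorphism. The block $J_U\to I_U$ is then an isomorphism as well.
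\end{proof}

\subsection{Pairing}

From now on we drop the subscript when $U=W$. Put
\[
H_{\mathrm c}=I/(\theta)I.
\]
This module plays the part of cohomology with compact support, and $L$ is the image of the natural map $H_{\mathrm c}\to H$.

By a theorem of Hochster, the ideal of interior faces of a homology ball is the graded canonical module of its face ring \cite[Theorem~II.7.3]{StB}, \cite[\S5.7]{BH}. If $W=\emptyset$, then $I=A$ is the canonical module because $\Gamma$ is a homology sphere. In either case
\[
H_{\mathrm c}\cong\operatorname{Hom}_K(H,K)(-d).
\]
In other words, there is an isomorphism $\deg\colon H_{\mathrm c}^d\to K$, and the pairings
\begin{equation}\label{e:dual}
H^s\times H_{\mathrm c}^{d-s}\to K,\qquad(u,w)\mapsto\deg(uw)
\end{equation}
are perfect. Here and below, superscripts denote graded pieces.

The pairing \eqref{e:dual} descends to $L$, in the same way that the Poincar\'e pairing descends to the image of compactly supported cohomology \cite[\S2.1]{Sh}.

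\begin{prop}\label{p:pair}
The formula $(u,w)\mapsto\deg(uw)$, for $u,w\in I$, defines a perfect pairing $L^s\times L^{d-s}\to K$. In particular $\ell_s(\Gamma)=\ell_{d-s}(\Gamma)$.
\end{prop}

\begin{proof}
For $w\in I$, the number $\deg(uw)$ depends only on the class of $u$ in $H$. By symmetry it depends only on the classes of $u$ and $w$ in $L$. If the class of $u$ is nonzero, then \eqref{e:dual} provides $w\in I$ with $\deg(uw)\ne0$.
\end{proof}

For a face $F$ write $x_F=\prod_{v\in F}x_v$.

\begin{lemma}\label{l:span}
The monomials $x_F$ with $F$ interior span $H_{\mathrm c}$. Hence, if $u\in I^s$ is nonzero in $L$, there is an interior face $F$ with $|F|=d-s$ and $\deg(ux_F)\ne0$.
\end{lemma}

\begin{proof}
Let $m\in I$ be a nonzero monomial with support $G$, and suppose that $x_v^2$ divides $m$. By Lemma~\ref{l:lsop}, some linear combination of the $\theta_i$ has the form $x_v+\sum_{w\notin G}\lambda_wx_w$. The monomial $m/x_v$ still has support $G$, so it lies in $I$. Multiplying the two expresses $m$, in $H_{\mathrm c}$, in terms of monomials with strictly larger support. The first statement follows by iteration, and the second from Proposition~\ref{p:pair}.
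\end{proof}

\section{The Lefschetz theorem}\label{s:lef}

\subsection{A quadratic identity}

An \emph{assignment} is a map $\varphi$ from $R$ to the vertices of $\Gamma$ such that every pair $(i,\varphi(i))$ is allowed. Write
\[
a_\varphi=\prod_{i\in R}a_{i\varphi(i)},\qquad
x_\varphi=\prod_{i\in R}x_{\varphi(i)},\qquad
\Theta=\prod_{i\in R}\theta_i=\sum_\varphi a_\varphi x_\varphi.
\]
For a monomial $n$ in the variables $x_v$, let $\sqrt n$ be its monomial square root if all exponents are even, and $0$ otherwise.

The next statement is a Parseval--Rayleigh identity. Identities of this kind, and their derivation from the Frobenius map, are due to Adiprasito, Papadakis and Petrotou and their collaborators Katz and Oba; see \cite[\S1]{AH} for an account. We give the proof, since we need it for parameters with vanishing coefficients.

\begin{prop}\label{p:pars}
There is a constant $\mu\in K^\times$ such that, for every $u\in I^s$ with $2s\le d$ and every monomial $n$ of degree $d-2s$,
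\begin{equation}\label{e:pars}
\mu\deg(u^2n)=\sum_\varphi a_\varphi\,\deg\bigl(u\sqrt{n\,x_\varphi}\bigr)^2.
\end{equation}
\end{prop}

\begin{proof}
A monomial and its square have the same support. So we may define a $K$-linear map $\delta\colon I^{2d}\to K$ on monomials by $\delta(m)=\deg(\sqrt m)^2$. Because $K$ has characteristic two, for $u\in I^s$ and any monomial $m$ of degree $2d-2s$ we have
\begin{equation}\label{e:frob}
\delta(u^2m)=\deg(u\sqrt m)^2.
\end{equation}
For the same reason, every monomial $m\in I^{2d-2}$ satisfies
\[
\delta(\theta_i^2m)=\deg(\theta_i\sqrt m)^2=0.
\]
Since $\theta_i$ divides $\Theta$, the functional $y\mapsto\delta(\Theta y)$ on $I^d$ vanishes on each $\theta_iI^{d-1}$. It therefore equals $\mu\deg$ for some $\mu\in K$.

By Lemma~\ref{l:span} there is a facet $F$ with $\deg(x_F)\ne0$. The monomial $x_\varphi x_F$ is a square exactly when $\varphi$ is a bijection from $R$ onto $F$. Hence
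\[
\delta(\Theta x_F)=\det(a_{iv})_{i\in R,\,v\in F}\cdot\deg(x_F)^2,
\]
which is nonzero by Lemma~\ref{l:lsop}. So $\mu\ne0$. Now take $y=u^2n$, expand $\Theta$, and apply \eqref{e:frob}.
\end{proof}

\subsection{Anisotropy}

Near flatness enters only through the following lemma.

\begin{lemma}\label{l:assign}
Let $\Gamma$ be nearly flat, and let $F$ be an interior face with $2|F|\ge d$. Then there is an assignment $\varphi$ such that $x_\varphi$ divides $x_F^2$.
\end{lemma}

\begin{proof}
Since $\sigma(F)=W$, for each $i\in W$ we can choose $\varphi(i)\in F$ with $i\in\sigma(\varphi(i))$. A vertex $v$ is chosen at most $|\sigma(v)|\le2$ times. Allowing two places at each vertex of $F$, there remain $2|F|-c\ge e$ free places. The $e$ elements of $W_0$ are allowed at every vertex, so they can be put in these places.
\end{proof}

\begin{prop}\label{p:anis}
Let $\Gamma$ be nearly flat, and let $u\in I^s$ be nonzero in $L$.
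\begin{enumerate}
\item If $2s=d$, then $\deg(u^2)\ne0$.
\item If $2s<d$, then $\deg(u^2\omega n)\ne0$ for some monomial $n$ of degree $d-2s-1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:span} there is an interior face $F$ with $|F|=d-s$ and $\deg(ux_F)\ne0$. Let $\varphi_0$ be an assignment as in Lemma~\ref{l:assign}. Then $n_0=x_F^2/x_{\varphi_0}$ is a monomial of degree $d-2s$.

The squarefree monomials in the variables $a_{iv}$ and $b_v$ form a basis of $K$ over its subfield of squares. Distinct assignments $\varphi$ give distinct squarefree monomials $a_\varphi$.

If $2s=d$, then $n_0=1$, and \eqref{e:pars} is the expansion of $\mu\deg(u^2)$ in this basis. The coefficient of $a_{\varphi_0}$ is $\deg(ux_F)^2\ne0$. This proves (1).

If $2s<d$, write $n_0=x_{v_0}n$. By \eqref{e:pars},
\[
\mu\deg(u^2\omega n)=\sum_{v,\varphi}b_va_\varphi\,\deg\bigl(u\sqrt{x_v\,n\,x_\varphi}\bigr)^2.
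\]
This is again an expansion in the basis, and the coefficient of $b_{v_0}a_{\varphi_0}$ is $\deg(ux_F)^2\ne0$. This proves (2).
\end{proof}

\begin{theo}\label{t:lef}
If $\Gamma$ is nearly flat and $2s\le d$, then multiplication by $\omega^{d-2s}$ is an isomorphism $L^s\to L^{d-s}$.
\end{theo}

\begin{proof}
Suppose that $2j<d$ and that $u\in I^j$ is nonzero in $L$. By Proposition~\ref{p:anis}(2), $\omega u$ pairs nontrivially with an element $nu$ of $I$. So $\omega\colon L^j\to L^{j+1}$ is injective.

Now let $u\in I^s$ be nonzero in $L$, and put $m=\lfloor d/2\rfloor$. By the previous paragraph, $w=\omega^{m-s}u$ is nonzero in $L^m$. Applying Proposition~\ref{p:anis} to $w$ gives
\[
\deg(u\cdot\omega^{d-2s}u)=\deg(w^2\omega^{d-2m})\ne0.
\]
Hence $\omega^{d-2s}$ is injective on $L^s$. It is bijective by Proposition~\ref{p:pair}.
\end{proof}

\begin{coro}\label{c:uni}
The local $h$-polynomial of a nearly flat relative sphere has nonnegative coefficients, and is symmetric and unimodal with center $d/2$. In particular, Theorem~\ref{t:A} holds.
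\end{coro}

\begin{proof}
Combine Theorem~\ref{t:lef} with Propositions~\ref{p:hilb} and~\ref{p:toric}.
\end{proof}

\begin{rema}\label{r:sharp}
The bound on carriers in Theorem~\ref{t:lef} cannot be raised from two to three; compare \cite{LS}. Subdivide a triangle by one interior vertex. The local module is generated by that vertex and has Hilbert series $x+x^2$. For the join of three copies we have $d=9$, and $L$ is a copy of $K[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$ starting in degree three. Every linear form squares to zero on this module, so no linear form gives an injection $L^4\to L^5$. The Hilbert function of this example is nevertheless unimodal.
\end{rema}

\begin{rema}
When $\Gamma$ comes from a fan, the $\theta_i$ are not the linear functions of that fan. We do not claim that the cohomology of $X$ contains a relative Lefschetz class.
\end{rema}

\section{The flat case}

We now prove Theorem~\ref{t:B}, in a form which includes all flat relative spheres. For $c\ge1$ the zero polynomial is realized by a trivial family, so we leave it aside.

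\begin{theo}\label{t:char}
Let $c\ge1$, $e\ge0$ and $r=e-c$. For a nonzero integer polynomial $\ell(x)$, the following are equivalent.
\begin{enumerate}
\item It is the local $h$-polynomial of a flat relative sphere of fiber dimension $e$ over a set with $c$ elements.
\item We have $r\ge0$ and $\ell(x)=x^c(p_0+\dots+p_rx^r)$, where $p_0\ge1$, $p_j=p_{r-j}$, and the numbers $g_j=p_j-p_{j-1}$ make $(1,g_1,\dots,g_{\lfloor r/2\rfloor})$ an $M$-sequence.
\item It equals $\ell_\tau(x)$ for a flat projective toric fibration $X\to\Af^c$ of relative dimension $e$, with $X$ simplicial and $\tau$ the maximal cone of $\Af^c$.
\end{enumerate}
\end{theo}

\begin{proof}
That (3) implies (1) was shown in \S\ref{ss:toric}.

Assume (1). Since each carrier has at most one element, a minimal interior face consists of exactly one vertex with carrier $\{i\}$ for each $i\in W$. Hence $I$, and with it $L$, is generated in degree $c$. As $L\ne0$, we have $L^c\ne0$. By Proposition~\ref{p:pair} the top degree of $L$ is $d-c=e$. Thus $r\ge0$, and the numbers $p_j=\dim L^{c+j}$ satisfy $p_0\ge1$ and $p_j=p_{r-j}$.

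By Theorem~\ref{t:lef}, the module $L/\omega L$ has dimension $g_j$ in degree $c+j$ for $1\le j\le r/2$. It is generated by a basis of its part of degree $c$. Adding these generators one at a time gives a filtration whose quotients are $C_1(-c),\dots,C_{p_0}(-c)$, for certain standard graded $K$-algebras $C_k$. The fiber product of the $C_k$ over $K$ is again a standard graded algebra. In each degree $j\ge1$ its dimension is $\sum_k\dim C_k^j$, which equals $g_j$ for $j\le r/2$. Truncating this algebra above degree $\lfloor r/2\rfloor$ proves (2).

Assume (2). By the theorem of Billera and Lee \cite{BL}, there is a simplicial $r$-polytope with $g$-vector $(1,g_1,\dots,g_{\lfloor r/2\rfloor})$. We may take it to be rational, with the origin in its interior. Let $V$ be the projective simplicial toric variety of its face fan (a point if $r=0$), and let $h_V(x)$ be its $h$-polynomial. Then
\begin{equation}\label{e:target}
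p_0+\dots+p_rx^r=h_V(x)+(p_0-1)(1+x+\dots+x^r).
\end{equation}

Let $S\to\Af^1$ be the blowup of $\PP^1\times\Af^1$ at a torus-fixed point. Its complex is a path with four vertices, so its local $h$-polynomial is
\[
(1+2x)-(1+x)=x.
\]
Local $h$-polynomials multiply under products of fibrations, because $h$-polynomials multiply under joins. So $V\times S\to\Af^1$ has relative dimension $r+1$ and local $h$-polynomial $xh_V(x)$.

A star subdivision of a maximal cone of this fan adds $x+\dots+x^{r+1}$ to $h(\Gamma;x)$ and leaves $\Gamma_\emptyset$ unchanged. Perform $p_0-1$ such subdivisions in succession, and call the result $X_1\to\Af^1$. By \eqref{e:target}, its local $h$-polynomial is $x(p_0+\dots+p_rx^r)$. The product
\[
X_1\times S^{c-1}\longrightarrow\Af^c
\]
is flat and projective. It has relative dimension $r+c=e$ and local $h$-polynomial $\ell(x)$. This proves (3).
\end{proof}

\section{Lefschetz inequalities for complete varieties}

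Let $Y$ be a smooth projective variety of dimension $n$. Let $D_1,\dots,D_k$ be smooth divisors on $Y$ whose sum has simple normal crossings. For $U\subseteq W=\{1,\dots,k\}$ put
\[
D_U=\bigcap_{i\in U}D_i,\qquad D_U^\circ=D_U\setminus\bigcup_{i\notin U}D_i,
\]
with $D_\emptyset=Y$. The line bundles $\mathcal O(D_i)$ define a torsor $P\to Y$ under $G=\mathbb G_m^k$. Their canonical sections define a $G$-equivariant map $P\to\Af^k$, which is smooth because the divisors cross normally.

Let $Z\to\Af^k$ be a toric fibration of relative dimension $e$, with $Z$ simplicial, and let $\Gamma$ be its relative sphere over $W$. A splitting of the map of lattices lifts the action of $G$ to $Z$. Define
\[
X=(P\times_{\Af^k}Z)/G.
\]
Over an open set $Y'\subseteq Y$ on which $P$ is trivial, $X$ is isomorphic to $Y'\times_{\Af^k}Z$. Thus $X$ is a variety of dimension $n+e$ which is proper over $Y$, and hence complete.

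The space $P\times_{\Af^k}Z$ is smooth over $Z$ and is locally isomorphic to $X\times G$. So $X$ is a rational homology manifold, and it is smooth if $Z$ is. In particular, the cohomology of $X$ is pure \cite[Th\'eor\`eme~8.2.4]{De}.

\begin{theo}\label{t:hodge}
If $Z\to\Af^k$ is nearly flat, then
\[
h^{p,q}(X)\le h^{p+1,q+1}(X)\qquad\text{for }p+q<\dim X.
\]
In particular, $b_i(X)\le b_{i+2}(X)$ for $i<\dim X$.
\end{theo}

\begin{proof}
Let $E(-)$ denote the Hodge--Deligne polynomial, in variables $u$ and $v$. The description of orbits in the proof of Proposition~\ref{p:toric} shows that the part of $X$ over $D_U^\circ$ is a disjoint union of Zariski locally trivial torus bundles. There is one bundle, with fibers of dimension $e+|U|-|F|$, for each face $F$ with $\sigma(F)=U$. By \eqref{e:rec} and \eqref{e:mob},
\[
E(X)=\sum_UE(D_U^\circ)\,h(\Gamma_U;uv)=\sum_TE(D_T)\,\ell(\Gamma_T;uv).
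\]
By purity,
\begin{equation}\label{e:hodge}
h^{p,q}(X)=\sum_T\sum_j\ell_j(\Gamma_T)\,h^{p-j,q-j}(D_T).
\end{equation}

Fix the difference $p-q$ and a set $T$ with $D_T\ne\emptyset$. By the hard Lefschetz theorem, the numbers $h^{p,q}(D_T)$ form a symmetric unimodal sequence centered at $p+q=n-|T|$. By Corollary~\ref{c:uni}, the numbers $\ell_j(\Gamma_T)$ form a symmetric unimodal sequence centered at $2j=e+|T|$. The convolution of two nonnegative symmetric unimodal sequences is symmetric and unimodal. So the contribution of each $T$ to \eqref{e:hodge} is symmetric and unimodal with center $p+q=n+e$. Summing over $T$ proves the theorem.
\end{proof}

\end{document}
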